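# Boundedness, uniqueness and a sharp stability threshold for diffusion–aggregation equations with singular Riesz kernels

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results

Let $d\ge3$, $0<s<1$, $m>1$, and let $K=c_{d,s}|x|^{2s-d}$ be the kernel of $(-\Delta)^{-s}$. We study
$$\partial_tu=\Delta u^m-\operatorname{div}(ub),\qquad b=\nabla(-\Delta)^{-s}u,\qquad x\in\mathbb R^d.\tag{1}$$
Put
$$m_c=2-\frac{2s}{d},\qquad m_*=\frac{2-s}{1-s},\qquad\text{so that } m_c<2<m_*.$$

All solutions are nonnegative and lie in $L^\infty(0,T;L^1\cap L^\infty)$. As in [HMVV], a *distributional solution* is weakly continuous in time and satisfies, for $\varphi\in C_c^\infty$,
$$\frac d{dt}\int u\varphi=\int u^m\Delta\varphi+\frac12\iint\nabla K(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))\,u(x)u(y).\tag{2}$$
An *energy solution* has $u\in C([0,T];L^1)$ and $\nabla u^m,b\in L^2(\mathbb R^d\times(0,T))$, and satisfies (1) in distributions. Energy solutions are weak solutions in the sense of Zhang [Z]. For $s\ge\frac12$ the two classes coincide, because $\|b\|_2\lesssim\|u\|_1+\|u\|_2$.

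### Previous results

- Zhang [Z] constructed global, uniformly bounded solutions for $m>m_c$, provided $s>\frac12$ or $m<2$. He left the case $s\le\frac12$, $m\ge2$ open.
- Huang, Mainini, Vázquez and Volzone [HMVV] proved existence for $m>2$, $\frac12\le s<1$. Bozzola and Mainini [BM, Theorem 1.1] recently reached $s<\frac12$ when $2\le m<m_*$. These existence theorems allow unbounded data and do not assert $L^\infty$ bounds.
- Uniqueness is known for the Newtonian kernel $s=1$ [BRB, CLM, LM] and for $s>1$ [Z]. For $s<1$ it is listed as open in [Z] and [HMVV]. I know of no earlier uniqueness theorem for bounded weak solutions with $s<1$ and $m>1$.

### New results

**Theorem 1 (existence and boundedness in the whole subcritical range).** Let $m>m_c$ and $0\le u_0\in L^1\cap L^\infty$. There is a global, mass-preserving distributional solution with datum $u_0$ and
$$\sup_{t\ge0}\|u(t)\|_\infty\le C=C(d,s,m,\|u_0\|_1,\|u_0\|_\infty).$$
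If $(m-2)(1-2s)\le s$, it is an energy solution and $\int_0^t\|b\|_2^2\le C(1+t)$. This condition holds whenever $m\le m_*$ or $s\geq\frac12$, and also on an interval of exponents above $m_*$.

**Theorem 2 (uniqueness and Lipschitz stability).** Let $1<m<m_*$. Let $u_1,u_2$ be energy solutions on $[0,T]$ with $\|u_i(t)\|_1+\|u_i(t)\|_\infty\le M$. Then, with $C=C(d,s,m,M)$,
$$\|u_1(t)-u_2(t)\|_{\dot H^{-1}}\le C\exp\Big(C\int_0^t(1+\|b_1\|_2+\|b_2\|_2)\Big)\|u_1(0)-u_2(0)\|_{\dot H^{-1}}.$$

Thus for every $s\in(0,1)$ and $m_c<m<m_*$, each nonnegative datum in $L^1\cap L^\infty$ has exactly one global energy solution. On bounded sets of such data, the solution map is Lipschitz in $\dot H^{-1}$ with constant $Ce^{Ct}$.

**Theorem 3 (the threshold is sharp).** Let $m>m_*$ and $N>1$. There are two global distributional solutions with $C_c^\infty$ data and $\sup_t(\|u_i\|_1+\|u_i\|_\infty)\le1/N$, and a time $t_0\le1/N$, such that
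$$\|u_1(t_0)-u_2(t_0)\|_{\dot H^{-1}}>N\|u_1(0)-u_2(0)\|_{\dot H^{-1}}.$$
If $(m-2)(1-2s)\le s$, they are energy solutions and $\int_0^{t_0}\|b_i\|_2\le1/N$.

Theorem 3 concerns the stability estimate. Uniqueness for $m\ge m_*$ is not decided here, and Hölder regularity is not addressed.

### Method

The $\dot H^{-1}$ method of [BS, BRB] needs an almost Lipschitz drift, whereas for $s<\frac12$ the drift is not even known to be bounded. We instead estimate $v=\nabla(-\Delta)^{-1}(u_1-u_2)$ with a weight
$$A-\sum_{i=1,2}\big(u_i^\beta+\delta\,I*u_i^\beta\big),\qquad 0<\beta<1,$$
where $I$ is a damped Riesz kernel. The concavity of $u^\beta$ produces additional dissipation. This idea was suggested by the concave mobilities of [CLSS]. The nonlocal part of the weight extends the dissipation into the vacuum region, and the total dissipation controls the drift terms.

## 2. Preliminaries

Write $[f]=f(x)-f(y)$ and $\varphi_r=r^{-d}\varphi(\cdot/r)$. Let $\mathcal M$ be the maximal operator. The kernel of $L=(-\Delta)^{1-s}$ is $k=\Delta K=c|x|^{-d-2+2s}$, $x\neq0$. Set
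$$\mathcal E(f,g)=\frac12\iint[f][g]\,k(x-y).$$
If $u,b\in L^2$, $g\in H^1$, and $\mathcal E(u,g)$ converges absolutely, then $\mathcal E(u,g)=\int b\cdot\nabla g$. This follows by truncating $k$ and using Plancherel. The arithmetic–geometric mean inequality gives
$$0\le[u][u^p]\le[u^{(p+1)/2}]^2\qquad(p>0).\tag{3}$$

We use the standard chain rule [AL, C]. If $\partial_tu\in L^2H^{-1}$, $u^m\in L^2H^1$, and $\Phi'(u)$ is a monotone Lipschitz function of $u^m$, then for test functions $\zeta$,
$$\langle\partial_tu,\Phi'(u)\zeta\rangle=\frac d{dt}\int\Phi(u)\zeta-\int\Phi(u)\partial_t\zeta.$$
For $p>0$, $p\ne1$ and $\delta>0$, take
$$\Phi(0)=0,\quad\Phi'(u)=p(u\vee\delta)^{p-1},\quad g=u\Phi'-\Phi=(p-1)((u\vee\delta)^p-\delta^p),\quad q=\tfrac{m+p-1}2.$$
If $\partial_tu=\operatorname{div}(\nabla u^m-ub)$ with $b\in L^2$, we obtain
$$\begin{aligned}\frac d{dt}\int\Phi(u)\zeta={}&\int\Phi(u)(\partial_t\zeta+b\cdot\nabla\zeta)-\int\Phi'(u)\nabla u^m\cdot\nabla\zeta\\&-\frac{mp(p-1)}{q^2}\int_{\{u>\delta\}}|\nabla u^q|^2\zeta+\int b\cdot\nabla(g\zeta).\end{aligned}\tag{4}$$
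By density, (4) holds for $\zeta\in\mathcal X:=(H^1\cap L^\infty)(\mathbb R^d\times(0,T))$. It also holds for $\zeta=1$ when mass is conserved.

## 3. Proof of Theorem 1

The proof of the following interpolation inequality uses Hedberg's splitting argument [H].

**Lemma 4.** If $0<a<1$, $q>0$, $\kappa>aq$ and $u\geq 0$, then
$$\iint\frac{[u^\kappa]^2}{|x-y|^{d+2a}}\le C_{d,a}\max(1,\kappa/q)^2\,\|\nabla u^q\|_2^{2a}\Big(\int u^{2(\kappa-aq)/(1-a)}\Big)^{1-a}.$$

*Proof.* Let $f=u^q$. By symmetry it suffices to integrate over $u(y)<u(x)$, where
$$|[u^\kappa]|\le\max(1,\kappa/q)\,u(x)^\kappa\min(1,|[f]|/f(x)).$$
By the Sobolev–Poincaré inequality, $\operatorname{avg}_{y\in B_r(x)}[f]^2\le r^2F(x)^2$, where $F=C(\mathcal M|\nabla f|^{2d/(d+2)})^{(d+2)/(2d)}$ satisfies $\|F\|_2\lesssim\|\nabla f\|_2$. The $y$-integral is therefore at most $C\max(1,\kappa/q)^2$ times
$$u^{2\kappa}\int_0^\infty r^{-2a}\min(1,r^2F^2/f^2)\frac{dr}r=C\,u^{2\kappa-2aq}F^{2a}.$$
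Apply Hölder's inequality in $x$. ∎

**Approximation.** Define the radial kernel $K_\varepsilon$, vanishing at infinity, by
$$\nabla K_\varepsilon=-(d-2s)c_{d,s}\,x|x|^{-d}(|x|^2+\varepsilon^2)^{s-1}.$$
Then $|\nabla K_\varepsilon|\le|\nabla K|$ and $\nabla K_\varepsilon\to\nabla K$ pointwise. Taking the divergence gives
$$-\Delta K_\varepsilon*u(x)=\int[u]\,k_\varepsilon(x-y)\,dy,\qquad 0\le k_\varepsilon\le k,\quad k_\varepsilon\in L^1.$$
In particular $0\le\widehat K_\varepsilon\le\widehat K$.

The kernel $K_\varepsilon$ is admissible in the sense of [BRB]. That is, it is in $W^{1,1}_{\rm loc}$, radial, decreasing and $C^3$ off the origin, $|D^3K_\varepsilon|\lesssim_\varepsilon|x|^{-d-1}$, and $K_\varepsilon''$ and $K_\varepsilon'/r$ are monotone near $0$. By [BRB, Theorems 2–4], equation (1) with $b=\nabla K_\varepsilon*u$ has a unique local mass-preserving energy solution $u=u_\varepsilon$. It continues as long as it stays bounded. All constants below are independent of $\varepsilon$.

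**An $L^p$ inequality.** Take $p>1$ and $\zeta=1$ in (4), and let $\delta\to0$. The last term stays finite because $k_\varepsilon\in L^1$, so $X:=\|\nabla u^q\|_2^2$ is integrable in time. With $\kappa=(p+1)/2$, (3) gives
$$\frac d{dt}\int u^p+\frac{mp(p-1)}{q^2}X\le(p-1)\mathcal E(u^\kappa,u^\kappa).$$
Apply Lemma 4 with $a=1-s$, then Young's inequality. If $p+\ell\ge1$,
$$\frac d{dt}\int u^p+c_pX\le C_p\int u^{p+\ell},\qquad \ell:=\frac{(1-s)(m_*-m)}s.\tag{5}$$
For $p\ge2$ we may take $c_p\ge c>0$ and $C_p\le Cp^{1/s}$.

**Moser–Alikakos iteration.** Let $p\ge p_0$, with $p_0$ large. For $e\in\{p,p+\ell\}$ and $j\in\{1,p/2\}$, interpolation and Sobolev's inequality give
$$\int u^e\le C\Big(\int u^j\Big)^{1-\tau}X^\vartheta,\qquad \tau=\frac{e-j}{\frac{2qd}{d-2}-j},\quad\vartheta=\frac{\tau d}{d-2}.$$
Let $y_p=\max(1,\sup_t\int u^p)$, and add $\int u^p$ to both sides of (5).

For $j=1$, we have $\vartheta<1$ exactly when $e<p+m-1+2/d$. This holds for both values of $e$, because $\ell<m-1+2/d$ is equivalent to $m>m_c$. Young's inequality now gives $y_{p_0}\le C$.

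For $j=p/2$, we have $\vartheta=\frac d{d+2}+O(1/p)$ and $\frac{1-\tau}{1-\vartheta}=2+O(1/p)$. Hence
$$\frac d{dt}\int u^p+\int u^p\le Cp^Cy_{p/2}^{2+C/p}.$$
Put $p_i=2^ip_0$ and $a_i=\log\max(\|u_0\|_1+\|u_0\|_\infty,\ y_{p_i}^{1/p_i})$. Then $a_i\le(1+C2^{-i})a_{i-1}+Ci2^{-i}$, so $(a_i)$ is bounded. Thus $u_\varepsilon$ is global and $u_\varepsilon\le C$.

**Passage to the limit.** By (5),
$$\int_0^t\|\nabla u_\varepsilon^q\|_2^2\le C_p(1+t)\qquad(p>1,\ p+\ell\ge1).\tag{6}$$
For a fixed large $p$, this gives $\int_0^T\int|u_\varepsilon(x+h)-u_\varepsilon(x)|^{2q}\le C_T|h|^2$. Identity (2) with $K_\varepsilon$ gives $|\frac d{dt}\int u_\varepsilon\varphi|\le C\|D^2\varphi\|_\infty$. This yields equicontinuity in distributions and, using cutoffs at large scales, tightness on bounded time intervals.

By the Aubin–Lions–Simon theorem, a subsequence converges in $L^p(\mathbb R^d\times(0,T))$ for all finite $p$ and $T$. It also converges weakly at every time. Since $|x||\nabla K_\varepsilon|\lesssim K\in L^1+L^\infty$, the limit satisfies (2). It has the same mass and the same upper bound.

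**Energy regularity.** Assume $(m-2)(1-2s)\le s$. If $m\le m_*$, take $p$ close to $1$ in (6), so that $q$ is close to $m/2$. Otherwise take $p=1-\ell$, so that $q=(m-2+s)/(2s)$. In both cases
$$q\le m,\qquad q(1-2s)\le1-s.$$
The first inequality bounds $\nabla u_\varepsilon^m$ in $L^2$. For $s<\frac12$, the second inequality and Lemma 4, with $a=1-2s$ and $\kappa=1$, give
$$\|\nabla K_\varepsilon*u_\varepsilon\|_2^2\le\|u_\varepsilon\|_{\dot H^{1-2s}}^2\lesssim1+\|\nabla u_\varepsilon^q\|_2^2.$$
For $s\ge\frac12$ the left side is bounded outright. These bounds and equation (1) pass to the limit.

Finally, $\partial_tu\in L^2H^{-1}$ and $u^m\in L^2H^1$ imply that $\int u^{m+1}$ is continuous in time [B, Lemme 3.3]. Together with weak continuity and mass conservation, this gives $u\in C([0,T];L^1)$. ∎

## 4. Renormalization with a concave power

In Sections 4 and 5 we assume $1<m<m_*$, that is, $(m-1)(1-s)<1$. We can therefore fix $\gamma$ with
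$$\max\Big(\frac12,\frac{m-1}2\Big)<\gamma<\min\Big(\frac m2,\frac1{2-2s}\Big).$$
Put $\beta=2\gamma-m+1\in(0,1)$ and $\mu=\frac1{2\gamma}\in(1-s,1)$. Fix $\alpha\in(\frac12,1)$ with
$$\alpha\mu>1-s,\tag{7}$$
and put $\sigma=2-2\alpha\in(0,1)$.

**Lemma 5.** Let $u$ be an energy solution, $f\in\mathcal X$ and $\zeta=f^2$. Then $\int_0^T\int|\nabla u^\gamma|^2\zeta<\infty$, the function $t\mapsto\int u^\beta\zeta$ is absolutely continuous, and
$$\frac d{dt}\int u^\beta\zeta=\int u^\beta(\partial_t\zeta+b\cdot\nabla\zeta)+c_1\int|\nabla u^\gamma|^2\zeta-c_2\int\nabla u^{2\gamma}\cdot\nabla\zeta-(1-\beta)\mathcal E(u,u^\beta\zeta).\tag{8}$$
Here $c_1=m\beta(1-\beta)/\gamma^2$ and $c_2=m\beta/(2\gamma)$. All integrals converge absolutely.

*Proof.* Call $q$ *good* if $\sup_y\int_0^T\int|\nabla u^q(x,t)|^2f(x+y,t)^2\,dx\,dt<\infty$ for every $f\in\mathcal X$. The exponent $m$ is good, and so is any exponent larger than a good one.

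Suppose $q_0$ is good. We claim that $q=(m+p-1)/2$, with $p>0$ and $p\ne1$, is good provided
$$2q\ge q_0,\qquad \kappa:=\tfrac{p+1}2=q+1-\tfrac m2>(1-s)q_0.\tag{9}$$
It suffices to bound the other terms in the time integral of (4), uniformly in $\delta\le1$ and in translations of $f$.

The terms containing $\Phi(u)$ are bounded, since $\Phi(u)\le C$. We have $|\Phi'(u)\nabla u^m|\lesssim|\nabla u^m|$ if $p>1$. If $p<1$, the same quantity is $\lesssim u^{2q-q_0}|\nabla u^{q_0}|$. Since $|\nabla\zeta|=2|f||\nabla f|$, this controls the second term on the right.

For the last term, assume $u(x)\ge u(y)$ and write $[g\zeta]=[g]\zeta(x)+g(y)[\zeta]$. We have $|[g]|\lesssim[u^p]$ and $[u]u(y)^p\lesssim[u^{p+1}]\lesssim[u^\kappa]$. With (3), this gives
$$|[u][g\zeta]|\lesssim[u^\kappa]^2(f(x)^2+f(y)^2)+[f]^2.$$
Let $a=\min(1,\kappa/q_0)>1-s$ and $h=y-x$. Then
$$[u^\kappa]^2\lesssim|[u^{q_0}]|^{2a}\le|h|^{2a}\Big(1+\int_0^1|\nabla u^{q_0}(x+\tau h)|^2d\tau\Big).$$
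Use this for $|h|\le1$, and the boundedness of $u$ for $|h|>1$. Since $q_0$ is good, $|[u][g\zeta]|k$ has an integrable majorant independent of $\delta$, whose integral is bounded uniformly under translations of $f$. This proves the claim.

At $q=q_0>(m-1)/2$, both inequalities in (9) are strict, because $s(m-1)>m-2$. So the infimum of the good exponents cannot exceed $(m-1)/2$, and $\gamma$ is good. Now take $p=\beta$ and $q=q_0=\gamma$, and let $\delta\to0$ in (4) by dominated convergence. ∎

## 5. Proof of Theorem 2

Implicit constants now depend only on $d,s,m,M$.

### 5.1 Set-up

Let $Q=\nabla\Delta^{-1}\operatorname{div}$ be the orthogonal projection onto gradients, and put
$$w=u_1-u_2,\qquad v=\nabla(-\Delta)^{-1}w,\qquad\Pi=u_1^m-u_2^m,\qquad J=u_1b_1-u_2b_2.$$
Then
$$\operatorname{div}v=-w,\qquad b_1-b_2=Lv,\qquad J=wb_1+u_2Lv,\qquad\partial_tv=-\nabla\Pi+QJ.$$
Since $d\ge3$, we have $v\in L^\infty_t(H^1\cap L^\infty)$ and $\partial_tv\in L^2$.

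Define $I(x)=|x|^{\sigma-d}(1+|x|^2)^{-1}$. This function is integrable and radially decreasing, and $I(x/2)\lesssim I(x)$. For $x\ne0$ and $r\le1$,
$$I*I\lesssim I,\qquad \operatorname{avg}_{B_r(x)}I\lesssim I(x),\qquad|\nabla I|\lesssim\frac I{|x|},\qquad0\le\Delta I\lesssim\frac I{|x|^2}.\tag{10}$$
To check the sign of $\Delta I$, put $P=d-\sigma+\frac{2|x|^2}{1+|x|^2}$. Then
$$\frac{|x|^2\Delta I}{I}=P(P-d+2)-\frac{4|x|^2}{(1+|x|^2)^2}>0.$$

Set
$$n_i=u_i^\gamma,\quad\mathbf n=(n_1,n_2),\quad U=\max(u_1,u_2),\quad n=U^\gamma,\quad W=1+I*|\nabla\mathbf n|^2,\quad\lambda=\sqrt W,$$
$$D_0=\int\Pi w,\qquad D_1=\int\big(|\nabla\mathbf n|^2|v|^2+|\mathbf n|^2|\nabla v|^2\big),\qquad D_2=\int W|v|^2,$$
$$D=D_0+D_1+D_2,\qquad\Theta=D^\mu\|v\|_2^{2-2\mu},\qquad\Gamma=1+\|b_1\|_2+\|b_2\|_2.$$
Both $|v|$ and $(I*|v|^2)^{1/2}$ belong to $\mathcal X$. Lemma 5 therefore gives $D\in L^1(0,T)$. Until §5.4 we fix a time outside a null set, with $D<\infty$ and $v\neq0$. (If $v=0$ the estimates are trivial.)

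Jensen's inequality, (10) and Hölder's inequality give
$$I*W^\mu\lesssim W^\mu,\qquad\|v\|_2^2\le\int W^\mu|v|^2\le\Theta.\tag{11}$$
Next, $|[\mathbf n]|^2\le|h|^2\int_0^1|\nabla\mathbf n(x+\tau h)|^2d\tau$ for $h=y-x$, and $\int_0^1\tau^{-d}I(h/\tau)\,d\tau\le I(h)/(1-\sigma)$. This proves the first of the two estimates
$$\int\frac{I(x-y)}{|x-y|^2}|[\mathbf n]|^2dy\lesssim W(x),\qquad\iint\frac{I(x-y)}{|x-y|^2}n(x)^2|[v]|^2\lesssim D.\tag{12}$$
The second follows from $n(x)|[v]|\le|[nv]|+|[n]||v(y)|$ and $\|\nabla(nv)\|_2^2\lesssim D_1$.

Let $V_rf(x)=(\operatorname{avg}_{y\in B_r(x)}|[f]|^2)^{1/2}$. For all $r>0$,
$$V_r\mathbf n\lesssim r^\alpha\lambda,\qquad\|nV_rv\|_2\lesssim r^\alpha D^{1/2},\qquad|[\mathbf n]|\lesssim|x-y|^\alpha(\lambda(x)+\lambda(y)).\tag{13}$$
The first two follow from (12) for $r\le1$ and are trivial for $r>1$. The third follows from the first by averaging over $B_r(x)\cap B_r(y)$ with $r=|x-y|$. We also use the elementary inequality
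$$f(x)^a\,|[f^\beta]|\le|[f^{a+\beta}]|\qquad(f\ge0,\ a\geq 0).\tag{14}$$

Write $G=u_1^\beta$ and $b=b_1$. Let $\nu$ be either the Dirac mass or $I$, and put $\theta=\nu*G$ and $\zeta=\nu*|v|^2$. Then (8) reads
$$\frac d{dt}\int\theta|v|^2=c_1\int|\nabla n_1|^2\zeta-c_2\int\nabla n_1^2\cdot\nabla\zeta-2\int\theta v\cdot\nabla\Pi+\mathcal T,\tag{15}$$
where
$$\mathcal T=2\int\theta v\cdot QJ+\int Gb\cdot\nabla\zeta-(1-\beta)\mathcal E(u_1,G\zeta).$$
Everything below also holds with the indices $1$ and $2$ exchanged.

### 5.2 The diffusion terms

Let $I_\varepsilon$ be $I$ times a smooth radial cutoff that vanishes on $B_\varepsilon$ and equals $1$ outside $B_{2\varepsilon}$. Then $|\nabla^jI_\varepsilon|\lesssim I/|x|^j$ for $j\le2$, uniformly in $\varepsilon$.

**Lemma 6.** We have
$$-\int\nabla n_1^2\cdot\nabla|v|^2\ge2\int n_1^2|\nabla v|^2-C\sqrt{D_0D},\qquad\int\nabla n_1^2\cdot\nabla(I*|v|^2)\le CD_1.$$

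*Proof.* Since $v$ is a gradient, $\operatorname{div}(\frac12\nabla|v|^2+wv)=|\nabla v|^2-w^2$. Hence
$$-\int\nabla n_1^2\cdot\nabla|v|^2=2\int n_1^2(|\nabla v|^2-w^2)+4\int n_1w\,v\cdot\nabla n_1.$$
As $2\gamma>m-1$, we have $n_1^2w^2\lesssim\Pi w$. The first inequality follows.

Since $\int\Delta I_\varepsilon=0$,
$$\int\nabla n_1^2\cdot\nabla(I_\varepsilon*|v|^2)=\frac12\iint\Delta I_\varepsilon(x-y)\,[n_1^2][|v|^2].$$
By (12) and Cauchy–Schwarz, dominated convergence allows $\varepsilon\to0$. Now $\Delta I\ge0$ off the origin, and
$$[n_1^2][|v|^2]=[n_1|v|]^2-\big(n_1(x)|v(y)|-n_1(y)|v(x)|\big)^2\le[n_1|v|]^2.$$
The limit is therefore at most $C\|\nabla(n_1|v|)\|_2^2\le CD_1$. ∎

**Lemma 7.** For both choices of $\nu$, $\ |\int\theta v\cdot\nabla\Pi|\lesssim\sqrt{D_0D}$.

*Proof.* Let $Z=\sqrt{\Pi w}\simeq U^{(m-1)/2}|w|$. From $|u_1^\beta-u_2^\beta|\le U^{\beta-1}|w|$ and $m-1+\beta=2\gamma$, we get
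$$U^{m-\gamma}|u_1^\beta-u_2^\beta|\lesssim Z,\qquad U^\beta|\Pi|\lesssim nZ.\tag{16}$$

For $\theta=G$, write
$$G\nabla\Pi=\tfrac m{m+\beta}\nabla(u_1^{m+\beta}-u_2^{m+\beta})-(u_1^\beta-u_2^\beta)\nabla u_2^m.$$
After integration by parts, the first term contributes $O(D_0)$. By (16), the second contributes at most $C\int Z|\nabla n_2||v|\lesssim\sqrt{D_0D}$.

For $\theta=I*G$, put $Y=\Pi v$ and $R=G-U^\beta$. Since $v\cdot\nabla\Pi=\operatorname{div}Y+\Pi w$, it suffices to bound, uniformly in $\varepsilon$,
$$\int(I_\varepsilon*G)\operatorname{div}Y=\iint\nabla I_\varepsilon(x-y)\cdot\big(Y(x)[U^\beta]-R(y)[Y]\big).$$
This identity uses $\int\nabla I_\varepsilon=0$. By (14) and $\frac{m-1}2+\beta\ge\gamma$,
$$|Y(x)[U^\beta]|\lesssim Z(x)|v(x)|\,|[n]|.$$

If $n(x)\le2n(y)$, then $|[Y]|\lesssim U(y)^{m-\gamma}(|[\mathbf n]||v(y)|+n(y)|[v]|)$. Since $|R|\le|u_1^\beta-u_2^\beta|$, (16) gives
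$$|R(y)[Y]|\lesssim Z(y)\big(|[\mathbf n]||v(y)|+n(y)|[v]|\big).$$

If $n(x)>2n(y)$, then $|R(y)|\le U(y)^\beta\le U(x)^\beta$ and $n(y)\le n(x)\le2|[n]|$. Now (16) gives
$$|R(y)[Y]|\lesssim|[n]|\big(Z(x)|v(x)|+Z(y)|v(y)|\big).$$

Integrate these three bounds against $I(x-y)/|x-y|$. Cauchy–Schwarz and (12) finish the proof. ∎

### 5.3 The drift terms

**Lemma 8.** $\ |\mathcal T|+|\int v\cdot QJ|\lesssim\Theta+\Gamma\|v\|_2^2$.

*Proof.* In Steps 1–5 we also allow $\theta=1$.

**Step 1: low frequencies.** Fix an even $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$. Put
$$Q^\sharp=(1-\chi(-i\nabla))Q,\qquad z=Q^\sharp(\theta v).$$
The symbol $a(\xi)=i\xi|\xi|^{-2s}$ is odd. Therefore, for $|\xi|\le1$,
$$|\xi'|\,|a(\xi-\xi')+a(\xi')|\lesssim1+|a(\xi-\xi')|.$$
Since $2J=w(b_1+b_2)+(u_1+u_2)(b_1-b_2)$,
$$\widehat J(\xi)=c\int(\hat u_1+\hat u_2)(\xi-\xi')\,\hat w(\xi')\big(a(\xi-\xi')+a(\xi')\big)d\xi'.$$
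As $|\hat w(\xi')|=|\xi'||\hat v(\xi')|$, we get $|\widehat J|\lesssim\Gamma\|v\|_2$ on $B_1$. Thus
$$\int\theta v\cdot QJ=\int w\,z\cdot b+\int u_2z\cdot Lv+O(\Gamma\|v\|_2^2).\tag{17}$$

**Step 2: weighted regularity.** Define
$$A_rf(x)=\big(\operatorname{avg}_{B_r(x)}|f|^2\big)^{1/2},\qquad O_rf(x)=\inf_cA_r(f-c)(x)\le\min(A_rf,V_rf)(x).$$
We claim that every $f\in\mathcal F:=\{v,Gv,\theta v,z\}$ satisfies
$$\|f\|_2\lesssim\|v\|_2,\qquad\|\lambda f\|_2\lesssim D^{1/2},\qquad\|n_1O_rf\|_2\lesssim r^\alpha D^{1/2}\quad(r>0).\tag{18}$$

For the first three fields, by (13) it suffices to show $n_1V_r\theta\lesssim r^\alpha\lambda$ for $r\le1$. For $\theta=G$ this follows from $n_1(x)|[G]|\lesssim|[n_1]|$, a consequence of (14). For $\theta=I*G$ and $|h|\le r$, the same inequality gives
$$\begin{aligned}n_1(x)|\theta(x+h)-\theta(x)|&\lesssim\int|I(x+h-y)-I(x-y)|\,|[n_1]|\,dy\\&\lesssim\int_{B_{2r}(x)}I(x+h-y)|[n_1]|\,dy+r\int\frac{I(x-y)}{|x-y|}|[n_1]|\,dy.\end{aligned}$$
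By Young's convolution inequality, the quadratic mean in $h$ of the first term is $\lesssim V_{2r}n_1\lesssim r^\alpha\lambda$. By (12), the second term is $\lesssim r\lambda$.

It remains to treat $z$. The operator $Q^\sharp$ is a Calderón–Zygmund operator that annihilates constants and whose kernel decays rapidly at infinity. Subtract the mean of $f$ on $B_{2r}(x)$. Use $L^2$ boundedness inside that ball and the smoothness of the kernel outside. This gives
$$O_r(Q^\sharp f)\lesssim\sum_{j\ge1}2^{-j}O_{2^jr}f.$$
Since $\alpha<1$, the third bound in (18) passes from $\theta v$ to $z$.

Both $Q^\sharp$ and $\mathcal M$ are bounded on $L^2(|x|^{\sigma-d}dx)$, because this weight is in $A_2$ [S, Chapter V]. With $\langle x\rangle=(1+|x|^2)^{1/2}$, we have $|\langle y\rangle/\langle x\rangle-1|\le|x-y|$. Hence
$$\langle x\rangle^{-1}|Q^\sharp f|\le|Q^\sharp(\langle\cdot\rangle^{-1}f)|+C\mathcal M(\langle\cdot\rangle^{-1}f).$$
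So $Q^\sharp$ is bounded on $L^2(I\,dx)$. By translation and superposition it is bounded on $L^2(W\,dx)$, with a constant independent of $\mathbf n$. This proves (18).

Put $\omega_r=(r^\alpha\lambda)^\mu$. By (10), $\|\lambda A_rf\|_2\lesssim\|\lambda f\|_2$ for $r\le1$. Hölder's inequality, (13) and (18) then give, for $f\in\mathcal F$ and $r\le1$,
$$\|n_1^\mu O_rf\|_2+\|\omega_rA_rf\|_2+\|\omega_rf\|_2+\|n^\mu O_rv\|_2\lesssim r^{\alpha\mu}\Theta^{1/2}.\tag{19}$$
Since $u_i=(n_i^\mu)^2$, we also have, for all $r>0$,
$$|[u_i]|\le|[\mathbf n]|^\mu\big(2n_i(x)^\mu+|[\mathbf n]|^\mu\big),\qquad\operatorname{avg}_{y\in B_r(x)}|[u_i]|\lesssim\omega_r(n_i^\mu+\omega_r).\tag{20}$$

**Step 3: terms containing $\nabla b$.** Choose a radial $0\le\eta\in C_c^\infty(B_1)$, normalized so that $\psi=\Delta\eta$ satisfies
$$Lf=\int_0^\infty r^{2s-2}\psi_r*\psi_r*f\,\frac{dr}r.$$
Put
$$b_{(r)}=-r^{2s-1}(\nabla\eta)_r*\psi_r*u_1,\qquad b^\varepsilon=\int_\varepsilon^\infty b_{(r)}\frac{dr}r.$$
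Then $b^\varepsilon$ is a smooth gradient with bounded derivatives, and $b^\varepsilon\to b$ in $L^2$.

For either choice of $\nu$ and $r\le1$, the kernel $\nu*\psi_r$ has mean zero. It is bounded by $Cr^{-d}(1+|x|/r)^{-d-2}$; for $\nu=I$ and $|x|>2r$, use $I*\psi_r=r^2\eta_r*\Delta I$. Let $F$ be $u_1$ or $u_1^{1+\beta}$, so that $|[F]|\lesssim|[u_1]|$. Summing (20) over dyadic annuli, and using $2\alpha\mu<2$, gives
$$|\nu*\psi_r*F|\lesssim\omega_r(n_1^\mu+\omega_r).$$
If $\varphi\in C_c^\infty(B_1)$ has mean zero, then $|\varphi_r*(fg)|\lesssim O_rf\,A_rg+A_rf\,O_rg$. For components $f,g$ of fields in $\mathcal F$, (19) and (7) therefore give
$$\int_0^\infty r^{2s-2}\int|\nu*\psi_r*F|\,|\varphi_r*(fg)|\,dx\frac{dr}r\lesssim\Theta\int_0^1r^{2s-2+2\alpha\mu}\frac{dr}r+\|v\|_2^2\lesssim\Theta.\tag{21}$$
Taking $\varphi=\partial_{ij}\eta$, we obtain, uniformly in $\varepsilon$,
$$\Big|\int\partial_ib^\varepsilon_j\,fg\Big|+\Big|\int(I*\partial_ib^\varepsilon_j)fg\Big|\lesssim\Theta.\tag{22}$$

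**Step 4: the term $\int u_2z\cdot Lv$.** This term equals
$$\int_0^\infty r^{2s-2}\int\psi_r*(u_2z)\cdot\psi_r*v\,dx\frac{dr}r.$$
The range $r>1$ contributes $O(\|v\|_2^2)$. For $r\le1$, we have $|\psi_r*v|\lesssim O_rv$ and
$$|\psi_r*(u_2z)|(x)\lesssim\operatorname{avg}_{y\in B_r(x)}|[u_2]||z(y)|+u_2(x)O_rz(x).$$
By (20), (13) and Cauchy–Schwarz, the average is
$$\lesssim(n^\mu+\omega_r)\big(\omega_rA_rz+A_r(\omega_rz)\big).$$
By (19), its product with $O_rv$ has integral $\lesssim r^{2\alpha\mu}\Theta$.

For the other term, use $u_2\le u_1+|w|$. Let $o=\operatorname{avg}_{y\in B_r(x)}|[w]|$. From $w=-\operatorname{div}v$ and $\Delta v=-\nabla w$,
$$|w(x)|\lesssim r^{-1}O_rv+o,\qquad|\psi_r*v|\lesssim\min(O_rv,\ r\,o).$$
Thus $|w||\psi_r*v|\lesssim o\,O_rv$. By (20),
$$u_2\,O_rz\,|\psi_r*v|\lesssim(n_1^\mu O_rz)(n_1^\mu O_rv)+(\omega_rA_rz)(n^\mu+\omega_r)O_rv.$$
This also has integral $\lesssim r^{2\alpha\mu}\Theta$. By (7), $|\int u_2z\cdot Lv|\lesssim\Theta$.

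**Step 5: the transport term.** Let $S=\nabla b^\varepsilon$, a symmetric matrix. Since $v$ and $z$ are gradients, two integrations by parts give
$$\int w\,z\cdot b^\varepsilon=2\int v\cdot Sz-\int(\operatorname{div}b^\varepsilon)\,v\cdot z-\int z\cdot\nabla(b^\varepsilon\cdot v).$$
This holds first for mollified $z$, and then by continuity in $L^2$. By the definition of $z$,
$$\int z\cdot\nabla(b^\varepsilon\cdot v)=\int\theta\,v\cdot Sv+\frac12\int\theta\,b^\varepsilon\cdot\nabla|v|^2+\int(b^\varepsilon\cdot v)\operatorname{div}\chi(-i\nabla)(\theta v).$$
The last divergence is $O(\|v\|_2)$ in $L^\infty$. Combining (17), (22) and Step 4, and letting $\varepsilon\to0$, we find
$$2\int\theta v\cdot QJ=-\int\theta\,b\cdot\nabla|v|^2+O(\Theta+\Gamma\|v\|_2^2).\tag{23}$$
For $\theta=1$, the remaining term is $\lim_{\varepsilon\to0}\int|v|^2\operatorname{div}b^\varepsilon=O(\Theta)$. This proves the bound on $\int v\cdot QJ$.

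**Step 6: the commutator.** We show that
$$\mathcal C:=\int Gb^\varepsilon\cdot\nabla\zeta-\int\theta\,b^\varepsilon\cdot\nabla|v|^2=O(\Theta)$$
uniformly in $\varepsilon$. If $\nu$ is the Dirac mass, then $\mathcal C=0$. If $\nu=I$, integration by parts gives
$$\mathcal C=\int|v(x)|^2\Big(\theta\operatorname{div}b^\varepsilon-G\,I*\operatorname{div}b^\varepsilon-\int\nabla I(x-y)\cdot[b^\varepsilon][G]\,dy\Big)dx.$$
The first two terms are $O(\Theta)$ by (22). For the third, put
$$\rho=|x-y|,\quad\Lambda=\lambda(x)+\lambda(y),\quad N=\max(n_1(x),n_1(y)),\quad\vartheta_r=\frac{r^\alpha\Lambda}{N+r^\alpha\Lambda}.$$
By (13), (14) and the boundedness of $G$, we have $|[G]|\lesssim\vartheta_\rho$. Also
$$\min(1,\rho/r)\vartheta_\rho\le(\rho/r)\vartheta_r\le(\rho/r)\vartheta_r^\mu.$$
For $r\le1$, (20) gives
$$|[b_{(r)}]|\lesssim\min(1,\rho/r)\,r^{2s-1}(r^\alpha\Lambda)^\mu(N+r^\alpha\Lambda)^\mu.$$
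Hence $|[b_{(r)}][G]|\lesssim\rho\,r^{2s-2+2\alpha\mu}\Lambda^{2\mu}$. For $r>1$, we have $|[b_{(r)}]|\lesssim\rho\,r^{2s-2}$. Integrating in $r$ gives
$$|[b^\varepsilon][G]|\lesssim|x-y|\big(W(x)^\mu+W(y)^\mu\big).$$
By (10) and (11), the third term is $O(\Theta)$.

**Step 7: the term $\mathcal E(u_1,G\zeta)$.** Put $F=u_1^{1+\beta}/(1+\beta)$. The mean value theorem gives
$$|[u_1][G\zeta]-[F][\zeta]|\le[u_1][G]\,(\zeta(x)+\zeta(y)).$$
By (3), $[u_1][G]\lesssim[u_1^{1/2}]^2\le|[n_1]|^{2\mu}$. So (13) and (7) give $\int[u_1][G]\,k\,dy\lesssim W(x)^\mu$. By (11),
$$\mathcal E(u_1,G\zeta)=\mathcal E(F,\zeta)+O(\Theta).$$
We have $\nabla K*F\in L^2$. For $s\ge\frac12$ this is automatic, and for $s<\frac12$ it holds because $F$ is a Lipschitz function of $u_1\in H^{1-2s}$. Plancherel then gives
$$\mathcal E(F,\zeta)=\int_0^\infty r^{2s-2}\int(\nu*\psi_r*F)(\psi_r*|v|^2)\,dx\frac{dr}r,$$
which is $O(\Theta)$ by (21).

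Together, (23) and Steps 6 and 7 bound $\mathcal T$. ∎

### 5.4 Conclusion

Let
$$E_1=\int(u_1^\beta+u_2^\beta)|v|^2,\qquad E_2=\int\big(I*(u_1^\beta+u_2^\beta)\big)|v|^2,\qquad\mathcal R=\Theta+\Gamma\|v\|_2^2.$$
Add (15) for the two solutions and apply Lemmas 6–8. For almost every $t$,
$$\begin{aligned}E_1'&\ge cD_1-C\sqrt{D_0D}-C\mathcal R,\\E_2'&\ge cD_2-CD_1-C\sqrt{D_0D}-C\mathcal R,\\(\|v\|_2^2)'&\le-2D_0+C\mathcal R.\end{aligned}$$
For a small fixed $\delta>0$, Young's inequality gives
$$(E_1+\delta E_2)'\ge c'D-CD_0-C\mathcal R.$$
Now choose a large constant $A$ and put $E=A\|v\|_2^2-E_1-\delta E_2$. Then $\frac A2\|v\|_2^2\le E\le A\|v\|_2^2$. Since $\mu<1$,
$$E'\le-c'D+CD^\mu\|v\|_2^{2-2\mu}+C\Gamma\|v\|_2^2\le C\Gamma E.$$
Gronwall's inequality proves Theorem 2. ∎

## 6. Proof of Theorem 3

**The $L^2$ norm can grow by any factor.** Fix $0\le\varphi\in C_c^\infty$ of mass one. For $R\ge1$, let $u$ be a solution from Theorem 1 with datum $u_0=R^{-d}\varphi(x/R)$. It is bounded uniformly in $R$ and $t$.

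Suppose that $\|u(t)\|_2\le N\|u_0\|_2$ for all $t$. Since $m>2$, we then have $\int u^m\le CN^2R^{-d}$. Test (2) with cutoffs of $|x|^2$ whose Hessians are uniformly bounded. This shows that $V(t)=\int|x|^2u$ is finite and
$$V'=2d\int u^m-(d-2s)\iint K(x-y)u(x)u(y)\le CN^2R^{-d}-cV^{-(d-2s)/2}.$$
The last step uses Jensen's inequality and $\iint|x-y|^2u(x)u(y)\le2V$.

Since $V(0)=CR^2$, the right side is negative at $t=0$ when $R$ is large. It is increasing in $V$, so $V'$ stays below a negative constant for all time. This contradicts $V\ge0$. Hence, for some $R$ and $t_1$,
$$\|u(t_1)\|_2>N\|u_0\|_2.$$

**Translation.** For $f\in L^2$, Plancherel gives
$$\lim_{h\to0}h^{-2}\sum_{j=1}^d\|f(\cdot+he_j)-f\|_{\dot H^{-1}}^2=\|f\|_2^2.$$
So, for some $j$ and some small $h$, the $\dot H^{-1}$ distance between the solutions $u$ and $u(\cdot+he_j)$ grows by a factor larger than $N$ between times $0$ and $t_1$.

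**Scaling.** Equation (1) is invariant under
$$u\mapsto\epsilon\,u(x/\rho,t/\tau),\qquad\rho=\epsilon^{(m-2)/(2s)},\qquad\tau=\epsilon^{(1-s)(m-m_*)/s}.$$
This transformation preserves ratios of $\dot H^{-1}$ distances. It multiplies $\|u\|_\infty$ by $\epsilon$, the mass by $\epsilon\rho^d$, the time $t_1$ by $\tau$, and $\int_0^{t_1}\|b\|_2$ by $\epsilon\tau\rho^{d/2+2s-1}$. Since $m>m_*$, all four factors tend to zero as $\epsilon\to0$. Taking $\epsilon$ small proves Theorem 3. ∎
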